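\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\nm}[1]{\langle #1\rangle}

\begin{document}

\title[Positive unit spheres of Banach lattices]{On a variant of Tingley's problem for Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be Banach lattices with $\dim E\neq 2$, and let $\Phi$ be a metric preserving bijection between their positive unit spheres. We prove that $\Phi$ extends to an isometric lattice isomorphism if both lattices are order uniformly smooth. This covers all lattices that are $p$-convex with constant one for some $p>1$. Atoms are allowed, and neither reflexivity nor order continuity is assumed.

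If $E$ is uniformly smooth, an AM-space or an AL-space, then no assumption on $F$ is needed. In particular, $E$ may be $L^p(\mu)$, with $p\in[1,\infty]$, or $C_0(X)$. A two-dimensional example shows that the extension may fail to exist for general Banach lattices.
\end{abstract}

\maketitle

\section{Introduction}

Tingley \cite{Tingley} asked whether a surjective isometry between the unit spheres of two real Banach spaces must come from a linear isometry. An affirmative solution is presented in the recent preprint \cite{OAI}. In an ordered Banach space $E$, one may try to use only the \emph{positive unit sphere}
$$S_E:=\{x\in E: x\geq 0,\ \|x\|=1\}.$$
This variant is due to Peralta \cite{Peralta}. Leung, Ng and Wong \cite{LNW} considered it for ordered Banach spaces with generating cones, and for Banach lattices it reads as follows.

\begin{problem}\label{prob}
Let $E$ and $F$ be Banach lattices. Is every metric preserving bijection $\Phi:S_E\to S_F$ the restriction of an isometric lattice isomorphism from $E$ onto $F$?
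\end{problem}

The answer is known to be positive when $E$ and $F$ both belong to one of the following families.
\begin{itemize}
\item The spaces $L^p(\mu)$ for a fixed $p\in[1,\infty]$, or the spaces $C(X)$ with $X$ compact. These are the main results of \cite{LNW}.
\item The spaces $C_0(X)$ with $X$ locally compact (see \cite{ELM}).
\item The spaces $\ell^p_n\oplus_pC[0,1]$, $\BR\oplus_pL^\infty[0,1]$ or $\BR\oplus_pL^1[0,1]$, which model spaces of differentiable, Lipschitz and absolutely continuous functions (see \cite{EHKL,Lin,LIM}).
\end{itemize}
These results depend on explicit formulae for the norms of both spaces.

We improve the extension theorems of \cite{LNW} in two ways. Suppose that $\dim E\neq2$. First, Problem \ref{prob} has a positive answer whenever both lattices are \emph{order uniformly smooth}, that is, $\|x\vee ty\|=1+o(t)$ uniformly for positive unit vectors $x,y$ (Theorem \ref{thm:main}). This one condition covers $L^p(\mu)$ for $1<p\leq\infty$, $C_0(X)$, and the $p$-convexification of every Banach lattice for $p>1$ (Corollary \ref{cor:convex}). Secondly, if $E$ is uniformly smooth, an AM-space or an AL-space, then $F$ may be an \emph{arbitrary} Banach lattice (Theorem \ref{thm:one}). Every space studied in \cite{LNW} is of one of these three kinds.

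Some restriction is necessary, as the answer is negative in dimension two (Example \ref{eg}). We do not settle Problem \ref{prob} for all Banach lattices of dimension at least three. For instance, $\ell^1_n\oplus_1C[0,1]$ and $\BR\oplus_2L^1[0,1]$ lie outside our hypotheses.

From \cite{LNW} we borrow the idea of locating a vector through its distances to the positive spheres of ideals. In $L^p(\mu)$ with $p<\infty$ the ideals are easy to recognize, since disjointness means being at distance $2^{1/p}$. No such test is available here. We use instead the map $y\mapsto y\vee b$ for a small $b\geq0$. To first order, it preserves the positive sphere and moves a point no farther from any distant point. Transporting this map by $\Phi$ gives an infinitesimal form of the preservation of ideals, which we then integrate.

Section \ref{s:2} contains some lemmas on Banach lattices. Order uniformly smooth lattices are treated in Section \ref{s:3}, and arbitrary target lattices in Section \ref{s:4}.

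\section{Notations and preliminaries}\label{s:2}

\subsection{Ideals and order smoothness}
All Banach lattices are real and non-zero. The complex case follows by complexification. For $x\neq0$, we put $\nm{x}:=x/\|x\|$, and say that a functional $f$ \emph{norms} $x$ if $\|f\|=1$ and $f(x)=\|x\|$. A positive vector is normed by a positive functional. We write $I(x)$ for the closed ideal generated by $x$, and $x^\perp$ for the disjoint complement of $x$. For a closed ideal $I$, the number $q_I(x):=\dist(x,I)$ is the norm of $x$ in the quotient lattice $E/I$.

We use the following standard facts (see \cite{MN}). A sum of two closed ideals is closed, and $I(x)\cap I(y)=I(x\wedge y)$ for $x,y\geq0$. An infinite dimensional Banach lattice contains a disjoint sequence of non-zero positive vectors. A finite dimensional ideal is spanned by disjoint atoms and is a projection band.

The next notion is due to Kurc \cite{Kurc}, who introduced it as the dual property of uniform monotonicity.

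\begin{defn}
A Banach lattice $E$ is \emph{order uniformly smooth} if
$$\omega(t):=t^{-1}\sup\{\|x\vee ty\|-1: x,y\in S_E\}\longrightarrow0\qquad(t\downarrow0).$$
\end{defn}

Put $\omega(0):=0$. The supremum is convex in $t$, so $\omega$ is continuous and non-decreasing. For $x,y\geq0$ and $r>0$, we have
\begin{equation}\label{e:os}
\|x\vee y\|\leq r+t\,\omega(t/r)\qquad\text{when }\|x\|\leq r\text{ and }\|y\|\leq t.
\end{equation}
Suppose that $f_n$ are positive contractive functionals, that $x_n\geq0$ satisfy $\|x_n\|\to1$ and $f_n(x_n)\to1$, and that $\limsup\|h_n\|\leq1$. Since $(h-Mx)^+=M\big(x\vee(h^+/M)-x\big)$ for $x\geq 0$, Relation \eqref{e:os} gives
\begin{equation}\label{e:tail}
\limsup_n f_n\big((h_n-Mx_n)^+\big)\leq\omega(1/M)\qquad(M>0).
\end{equation}

\begin{lem}\label{lem:dist}
Let $I$ be a non-zero closed ideal of a Banach lattice $E$, let $x\in S_E$, and put $\delta:=q_I(x)$.

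\noindent(a) One has $\delta\leq\dist(x,S_I)\leq2\delta$, and $\dist(x,S_I)\leq\delta+1-\|a\|$ for all $a\in I\cap[0,x]$.

\noindent(b) If $\delta'>\delta$, then $x=a\vee b$ for some $a\in I_+$ and $b\in E_+$ with $\delta\leq\|b\|<\delta'$.

\noindent(c) Let $E$ be order uniformly smooth. If $\|b\|\leq1/2$ in (b), then $1-\|a\|\leq\|b\|\,\omega(2\|b\|)$. Consequently, $\dist(x,S_I)\leq\delta(1+\omega(2\delta))$ when $\delta<1/2$.
\end{lem}
\begin{proof}
(a) Given $a_0\in I$, put $a_1:=a\vee(a_0^+\wedge x)\in I\cap[0,x]$. Then $\|x-a_1\|\leq\|x-a_0\|$, and
$$\dist(a_1,S_I)=1-\|a_1\|\leq\min\{1-\|a\|,\|x-a_1\|\}.$$

\noindent(b) Choose $a_1\in I\cap[0,x]$ with $\|x-a_1\|<\delta'$. For $M>0$, the vector $x$ is a convex combination of $(1+M)a_1$ and $(1+1/M)(x-a_1)$, and so it lies below their supremum. Take $M$ large, and let $a$ and $b$ be the infima of these two vectors with $x$. The inequality $\|b\|\geq\delta$ follows from $0\leq x-a\leq b$.

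\noindent(c) Apply \eqref{e:os} with $r=\|a\|\geq1/2$, and then use part (a).
\end{proof}

\begin{lem}\label{lem:lat}
Let $J$ be a closed ideal of a Banach lattice $E$, and let $u\in E_+$.

\noindent(a) If $v\in E_+$ and $q_I(u)\leq q_I(v)$ for all closed ideals $I\supseteq J$, then $(u-v)^+\in J$.

\noindent(b) If $\dim J=\infty$ and $\epsilon>0$, there are pairwise disjoint vectors $v\in[0,u]$ and $b,b'\in S_J$ with $\|v\|>\|u\|-\epsilon$.
\end{lem}
\begin{proof}
(a) Passing to $E/J$, we may assume that $J=\{0\}$. Let $\lambda>1$ and $I:=I((u-\lambda v)^-)$. Then $q_I(u)\geq\lambda q_I(v)\geq\lambda q_I(u)$, so $u\in I$. Thus $(u-\lambda v)^+$ belongs to $I$ and is disjoint from $I$. Hence $u\leq\lambda v$ for all $\lambda>1$.

\noindent(b) Take a disjoint sequence $(a_n)$ in $J_+$, scaled so that $b_n:=(a_n-u)^+\neq0$. For a positive functional $f$, one has $\sum_nf(u\wedge a_n)\leq f(u)$. Taking $f$ to norm $u$, we see that the vectors $v_n:=u-u\wedge a_n-u\wedge a_{n+1}\in[0,u]$ satisfy $\|v_n\|\to\|u\|$. Moreover, $v_n$, $b_n$ and $b_{n+1}$ are pairwise disjoint.
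\end{proof}

\subsection{An invariance lemma}
The following is essentially a case of the Nagumo--Brezis theorem on flow invariant sets \cite{Brezis}. We give a short proof.

\begin{lem}\label{lem:flow}
Let $K\subseteq E_+$ be a closed set which is stable under multiplication by non-negative scalars. Assume that $\dist(x+sh,K)=o(s)$ as $s\downarrow0$, whenever $x\in K$ and $0\leq h\leq x$. Then $I(x_0)_+\subseteq K$ for every $x_0\in K$.
\end{lem}
\begin{proof}
Let $0\leq y\leq Cx_0$ and $R,\epsilon>0$. On $[0,R]\times K$, define
$$G(s,x):=e^{-Cs}\|x_0+sy-x\|-\epsilon s.$$
Ekeland's variational principle \cite{Ekeland} provides $(s,x)$ with $G(s,x)\leq G(0,x_0)=0$ such that, for all $(s',x')$,
$$G(s',x')\geq G(s,x)-\frac{\epsilon}{2+\|y\|}\big(|s'-s|+\|x'-x\|\big).$$
Put $h:=y\wedge Cx$. As $y=y\wedge C(x_0+sy)$, we have $\|y-h\|\leq C\|x_0+sy-x\|$. There are $x_r\in K$ with $x_r=x+rh+o(r)$. If $s<R$, then $G(s+r,x_r)\leq G(s,x)-\epsilon r+o(r)$, contrary to the displayed inequality. So $s=R$, and $\dist(x_0+Ry,K)\leq\epsilon Re^{CR}$. Letting $\epsilon\to0$ gives $x_0/R+y\in K$, and letting $R\to\infty$ gives $y\in K$. Such vectors $y$ are dense in $I(x_0)_+$.
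\end{proof}

\section{The case of order uniformly smooth lattices}\label{s:3}

In this section, $E$ and $F$ are order uniformly smooth, $\omega$ is the maximum of their two moduli, and $\Phi:S_E\to S_F$ is a metric preserving bijection. If one of the lattices is one dimensional, then so is the other and there is nothing to prove. We therefore assume that both have dimension at least two.

\subsection{Preservation of ideals}
For $b\in F_+$ with $t:=\|b\|>0$, define $P_b:S_E\to S_E$ by
$$P_bz:=\Phi^{-1}\nm{\Phi(z)\vee b}.$$
By \eqref{e:os}, we have $\|\Phi(P_bz)-\Phi(z)\vee b\|\leq t\omega(t)$. Positive vectors $a,c$ satisfy $|a\vee b-c\vee b|\leq|a-c|$ and $|a\vee b-c|\leq|a-c|\vee b$. Hence, for $y,z\in S_E$,
\begin{align}
\|P_bz-P_by\|&\leq\|z-y\|+2t\omega(t),\label{e:P1}\\
\|P_bz-y\|&\leq\big\||\Phi(z)-\Phi(y)|\vee b\big\|+t\omega(t).\label{e:P2}
\end{align}
In particular, $\|P_bz-z\|\leq t+t\omega(t)$. The key lemma says that a functional which almost norms the displacement $P_bx-x$ is almost carried by the complement of $x$.

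\begin{lem}\label{lem:key}
Let $b_n\in F_+$ with $0<t_n:=\|b_n\|\to0$. Let $x_n\in S_E$ and $w_n:=(P_{b_n}x_n-x_n)/t_n$. If $f_n\in E^*$, $\|f_n\|\leq1$ and $\liminf f_n(w_n)\geq1$, then $|f_n|(x_n)\to0$.
\end{lem}
\begin{proof}
We drop the index $n$ and write $P$ for $P_{b_n}$. All limits are taken as $n\to\infty$.

\emph{Step 1. If $z=z_n$ is any sequence in $S_E$, and the positive functional $g=g_n$ norms $Pz$, then $g(z)=1-o(t)$.}

Put $v:=(Pz-z)/t$. Then $\limsup\|v\|\leq1$ and $1-g(z)=tg(v)\to0$. Fix $M>0$, and set
$$\tilde v:=v\wedge Mz,\qquad\alpha:=\|z-\tilde v/M\|,\qquad\beta:=M(\alpha-1),\qquad d:=\tilde v+\beta z.$$
A positive functional $z^*$ norming $z$ satisfies $z^*(\tilde v)\leq z^*(v)\leq0$. Thus $\alpha\geq1$ and $0\leq\beta\leq\|v\|$. The vector $y:=(z-\tilde v/M)/\alpha$ lies in $S_E$, and $z-y=d/(M\alpha)$. Moreover,
$$Pz-y=p+t(v-Mz)^+,\quad\text{where}\quad p:=\frac{d}{M\alpha}+t\tilde v=\Big(\frac1{M\alpha}+t\Big)d-t\beta z.$$
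The vector $p^-$ is dominated by a multiple of $\tilde v^-=v^-$, so it is disjoint from $(v-Mz)^+$. Therefore $|Pz-y|\geq|p|$, and
$$\|Pz-y\|\geq\|z-y\|+t(\|d\|-\beta).$$
Suppose that $\|d\|-\beta$ stays above a positive constant along a subsequence. Then so does $\|z-y\|$, and \eqref{e:P2} and \eqref{e:os} give $\|Pz-y\|\leq\|z-y\|+o(t)$, a contradiction. Hence $g(\tilde v)\leq\|d\|-\beta g(z)\leq o(1)$. By \eqref{e:tail}, $\limsup g(v)\leq\omega(1/M)$. As $M$ is arbitrary, Step 1 follows.

\emph{Step 2. For every $\epsilon>0$,}
\begin{equation}\label{e:step2}
\limsup\big\||w|+\epsilon(|w|\wedge x)\big\|\leq1+2\epsilon\big(\epsilon+\omega(2\epsilon)\big).
\end{equation}

Fix $M\geq1$, and put $u:=w\wedge Mx$ and $\alpha:=\|x-\epsilon tu\|$. As before, $\alpha\geq1$. For large $n$, the vector $z:=(x-\epsilon tu)/\alpha$ lies in $S_E$, and $\|z-x\|\leq2\epsilon t+o(t)$. Let $g\geq0$ norm $Pz$. Then $g(x)\to1$, and \eqref{e:P1} gives
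$$tg(w)\geq g(Px)-g(Pz)\geq-2\epsilon t-o(t).$$
By \eqref{e:tail}, $g(u)\geq-2\epsilon-\omega(1/M)-o(1)$. Since $\alpha g(z)\leq1-\epsilon tg(u)$, Step 1 yields
$$\alpha-1\leq\epsilon t\big(2\epsilon+\omega(1/M)\big)+o(t).$$
On the other hand, \eqref{e:P2} and \eqref{e:os}, now with $r=t$, give
$$\|Px-z\|\leq t+2\epsilon t\,\omega(2\epsilon)+o(t).$$
As $t(w+\epsilon u)=Px-\alpha z$, we obtain
$$\limsup\|w+\epsilon u\|\leq1+2\epsilon\big(\epsilon+\omega(2\epsilon)\big)+\epsilon\,\omega(1/M).$$
Finally, $|w+\epsilon u|=|w|+\epsilon|u|\geq|w|+\epsilon(|w|\wedge x)$. Letting $M\to\infty$ proves \eqref{e:step2}.

\emph{Step 3.} We have $\|w\|\to1$ and $|f|(|w|)\to1$. By \eqref{e:step2}, $\limsup|f|(|w|\wedge x)\leq2(\epsilon+\omega(2\epsilon))$ for all $\epsilon>0$, so $|f|(|w|\wedge x)\to0$. For $M\geq1$,
$$x\leq M(|w|\wedge x)+(x-M|w|)^+.$$
Relation \eqref{e:tail} now gives $\limsup|f|(x)\leq\omega(1/M)$, and the lemma follows.
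\end{proof}

\begin{prop}\label{prop:ideal}
There is an order isomorphism $I\mapsto I'$ from the closed ideals of $E$ onto those of $F$ such that $\Phi(S_I)=S_{I'}$.
\end{prop}
\begin{proof}
Let $J$ be a non-zero closed ideal of $F$. Put $Z:=\Phi^{-1}(S_J)$ and $\rho(y):=\dist(y,Z)$ for $y\in S_E$.

Suppose that $\rho(y)$ is positive and small. By Lemma \ref{lem:dist}, we can write $\Phi(y)=a\vee b$ with $a\in J_+$ and $b\geq0$, where $t:=\|b\|$ satisfies $0<t\leq\rho(y)+\rho(y)^2$ and $\|\nm a-a\|\leq t\omega(2t)$. Set $b(y):=b$ and $x(y):=\Phi^{-1}\nm a\in Z$. Then
$$\rho(y)\leq\|y-x(y)\|\leq t+t\omega(2t)\quad\text{and}\quad\|P_bx(y)-y\|\leq2t\omega(2t).$$
Thus, uniformly as $\rho(y)\to0$,
\begin{equation}\label{e:foot}
\|b(y)\|\sim\|y-x(y)\|\sim\rho(y)\quad\text{and}\quad P_{b(y)}x(y)=y+o(\rho(y)).
\end{equation}

Fix $x_0\in Z$ and $0\leq h\leq x_0$, and put $y_s:=\nm{x_0+sh}$. Note that
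\begin{equation}\label{e:lip}
|y_s-y_r|\leq3|s-r|\,x_0\qquad(r,s\in[0,1]).
\end{equation}
We claim that $\kappa:=\limsup_{s\downarrow0}\rho(y_s)/s$ is zero. Assume that $\kappa>0$. By \eqref{e:foot}, there are positive null sequences $(s_n)$ and $(\epsilon_n)$ with $|\rho(y_{s_n})-\kappa s_n|\leq\epsilon_ns_n$ and
$$\|y_r-x(y_r)\|\leq(\kappa+\epsilon_n)r\qquad(0<r\leq s_n,\ y_r\notin Z).$$
Put $r_n:=(1-\sqrt{\epsilon_n})s_n$. By \eqref{e:lip}, $\rho(y_{r_n})\sim\kappa s_n$. Let $x_n:=x(y_{r_n})$ and $b_n:=b(y_{r_n})$, and let $f_n$ norm $y_{s_n}-x_n$. Then $\|b_n\|\sim\kappa s_n$ and $P_{b_n}x_n=y_{s_n}+o(s_n)$, so that
$$f_n(P_{b_n}x_n-x_n)\geq\rho(y_{s_n})-o(s_n)=(1-o(1))\|b_n\|.$$
Lemma \ref{lem:key} gives $|f_n|(x_n)\to0$. As $x_n\to x_0$, also $|f_n|(x_0)\to0$. However,
$$3\sqrt{\epsilon_n}\,s_n|f_n|(x_0)\geq f_n(y_{s_n}-y_{r_n})\geq\rho(y_{s_n})-\|y_{r_n}-x_n\|\geq(\kappa\sqrt{\epsilon_n}-2\epsilon_n)s_n.$$
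This contradiction proves the claim.

Consequently, Lemma \ref{lem:flow} applies to $K:=[0,\infty)Z$. Taking $J=I(\Phi(x))$, and arguing likewise with $\Phi^{-1}$, we obtain
$$\Phi(S_{I(x)})=S_{I(\Phi(x))}\qquad(x\in S_E).$$
For a non-zero closed ideal $I$ of $E$, the ideals $I(\Phi(x))$ with $x\in S_I$ are therefore upward directed. Their union $I'$ is an ideal with $I'\cap S_F=\Phi(S_I)$. This set is closed, and hence so is $I'$. Put $\{0\}':=\{0\}$. The same construction for $\Phi^{-1}$ gives the inverse correspondence.
\end{proof}

\subsection{Construction of a lattice isomorphism}
Let $\CP_E$ be the set of all $u\in E_+$ with $u^\perp\neq\{0\}$.

\begin{prop}\label{prop:T}
There is a lattice isomorphism $T:E\to F$ with the following properties.

\noindent(a) $T(I)=I'$ for every closed ideal $I$, and $\|Tu\|=\|u\|$ for every $u\in\CP_E$.

\noindent(b) If $u\in\CP_E$, then $\dist\big(\Phi\nm{x+tu}-tTu,\ I(x)'_+\big)=o(t)$ as $t\downarrow0$, uniformly for $x\in S_E\cap u^\perp$.

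\noindent(c) If $\dim E=\infty$, then $T$ is an isometry.
\end{prop}
\begin{proof}
Let $u\in\CP_E$, $x\in S_E\cap u^\perp$ and $y_t:=\nm{x+tu}$, where $t>0$ and $t\|u\|<1/4$. The correspondence $I\mapsto I'$ preserves sums and intersections. Hence $I(x)'$ and $I(u)'$ are disjoint, and
$$\Phi(y_t)=a_t+tv_t\qquad\text{with }a_t\in I(x)'_+\text{ and }v_t\in I(u)'_+.$$
Given a closed ideal $I$, put $J:=I+I(x)$. By disjointness,
$$q_J(y_t)=\frac{t\,q_I(u)}{\|x+tu\|}\quad\text{and}\quad q_{J'}(\Phi(y_t))=t\,q_{I'}(v_t).$$
Also $\dist(y_t,S_J)=\dist(\Phi(y_t),S_{J'})\leq2t\|u\|$. Put $\lambda_t:=(1+t\|u\|)(1+\omega(4t\|u\|))$. Lemma \ref{lem:dist}, applied in both lattices, gives
$$\lambda_t^{-1}q_I(u)\leq q_{I'}(v_t)\leq\lambda_tq_I(u).$$
As $I$ is arbitrary, $\|v_t\|\leq\lambda_t\|u\|$, and $v_t\leq\lambda_t\lambda_sv_s$ by Lemma \ref{lem:lat}(a). So $v_t$ converges as $t\downarrow0$. Its limit $Tu$ lies in $I(u)'_+\subseteq\CP_F$ and satisfies
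\begin{equation}\label{e:T}
q_{I'}(Tu)=q_I(u)\qquad\text{for all closed ideals }I.
\end{equation}
By Lemma \ref{lem:lat}(a), this relation determines $Tu$ independently of $x$, and $\lambda_t^{-1}Tu\leq v_t\leq\lambda_tTu$. This proves (b).

Relation \eqref{e:T} shows that $T:\CP_E\to\CP_F$ is norm preserving and positively homogeneous, and that the map built from $\Phi^{-1}$ is its inverse. Together with Lemma \ref{lem:lat}(a), it also shows that $u_1\leq u_2$ modulo $I$ implies $Tu_1\leq Tu_2$ modulo $I'$.

Suppose that $u,v\geq0$ and $e:=u+v\in\CP_E$. For $1\leq k\leq m$, let $I_k$ be the closed ideal generated by
$$\Big(\frac{k-1}me-u\Big)^++\Big(u-\frac kme\Big)^+.$$
These $m$ vectors have infimum zero, since this is so for real numbers $0\leq u\leq e$. Hence $\bigcap_kI_k'=\{0\}$. Modulo $I_k$, we have
$$\frac{k-1}me\leq u\leq\frac kme\quad\text{and}\quad\frac{m-k}me\leq v\leq\frac{m-k+1}me.$$
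Therefore $|Tu+Tv-Te|\leq Te/m$ holds modulo every $I_k'$, and so it holds in $F$. Thus $Te=Tu+Tv$.

Choose $a\in\CP_E\setminus\{0\}$. For $u\in E_+$ and large $M$, both terms in $u=u\wedge Ma+(u-Ma)^+$ belong to $\CP_E$, the second being disjoint from $(Ma-u)^+\neq0$. By the Riesz decomposition property, $T(\sum u_i):=\sum Tu_i$, for finite families in $\CP_E$, is a well-defined additive and positively homogeneous map on $E_+$. The inverse of $T$ extends in the same way. So $T$ extends to a linear order isomorphism, that is, to a lattice isomorphism. Part (a) follows from \eqref{e:T}.

If $\dim E=\infty$ and $u\geq0$, then Lemma \ref{lem:lat}(b) gives
$$\|u\|=\sup\{\|v\|:v\in\CP_E\cap[0,u]\}\leq\|Tu\|.$$
By symmetry, $\|Tu\|=\|u\|$, which proves (c).
\end{proof}

\subsection{The extension theorem}

\begin{prop}\label{prop:id}
Let $\Psi:S_E\to S_E$ be a metric preserving bijection with $\Psi(S_I)=S_I$ for every closed ideal $I$. Then $\Psi$ is the identity map.
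\end{prop}
\begin{proof}
Write $x':=\Psi(x)$. We first show that, for $x\in S_E$ and $\lambda>1$, the vector $p:=(x'-\lambda x)^+$ generates a finite dimensional ideal.

Suppose not, and let $\epsilon\in(0,1)$. Lemma \ref{lem:lat}(b) provides $b\in S_{I(p)}$ and $v\in[0,x]\cap b^\perp$ with $\|v\|>1-\epsilon$. Put $I:=b^\perp$ and $\delta:=q_I(x)$. Since $b\in I(x')=I(x)$, we have $\delta>0$. Since $(x'-\lambda x)^-\in I$, Lemma \ref{lem:dist}(a) gives
$$\lambda\delta\leq q_I(x')\leq\dist(x',S_I)=\dist(x,S_I)\leq\delta+\epsilon.$$
Thus $\delta\leq\epsilon/(\lambda-1)$. For small $\epsilon$, Lemma \ref{lem:dist}(c) then gives $\lambda\leq1+\omega(2\delta)<\lambda$, which is absurd.

Now assume that $x'\neq x$ for some $x$. Replacing $\Psi$ by $\Psi^{-1}$ if necessary, we may suppose that $(x-\lambda x')^+\neq0$ for some $\lambda>1$. By the above, applied to $\Psi^{-1}$, there is an atom $e\in S_E$ with $x'(e)<x(e)$, where $x(e)$ denotes the coordinate of $x$ at $e$. So, for some $\eta>0$, the set
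$$K:=\{x\in S_E: x'(e)\leq x(e)-\eta\}$$
is non-empty. Put $\lambda:=1+\eta^2/2$ and $c:=(1-1/\lambda)\eta^2/2$. We will show that for each $x\in K$ there is $y\in K$ with $y(e)\geq x(e)+c$. This is impossible, as coordinates are bounded by $1$.

Let $x\in K$. If $Q$ is a band projection with non-zero kernel, then Lemma \ref{lem:dist}(a), applied to $\ker Q$, gives
\begin{equation}\label{e:Q}
\|Qx'\|-\|Qx\|\leq1-\|x-Qx\|,
\end{equation}
as well as the same inequality with $x$ and $x'$ interchanged. For the projection onto $\BR e$, the latter gives $\|x'-x'(e)e\|\leq1-\eta$. Hence a positive functional $g$ norming $x'$ has $g(e)\geq\eta$. Applying $g$ to $x+(x'-x)^+\geq x'+\eta e$, we get $\|(x'-x)^+\|\geq\eta^2$. So $p:=(x'-\lambda x)^+$ has norm at least $\eta^2/2$.

Let $Q$ be the band projection onto the finite dimensional ideal $I(p)$. Then $Qe=0$ and $Qx'=\lambda Qx+p$. By \eqref{e:Q},
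$$1-\|x-Qx\|\geq(1-1/\lambda)\|Qx'\|\geq c.$$
Thus there is $s\geq c$ such that $y:=x-Qx+se\in S_E$. As $Qy=0$, we also have $Qy'=0$. If $y\notin K$, then $s':=y'(e)-x'(e)>s$, and
$$|y'-x'|\geq\lambda Qx+s'e\geq\min\{\lambda,s'/s\}\,|y-x|.$$
This contradicts $\|y'-x'\|=\|y-x\|>0$. Hence $y\in K$, as required.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ and $F$ be order uniformly smooth Banach lattices with $\dim E\neq2$. Every metric preserving bijection $\Phi:S_E\to S_F$ has a unique extension to an isometric lattice isomorphism from $E$ onto $F$.
\end{thm}
\begin{proof}
Uniqueness holds because $S_E$ spans $E$. For existence, it suffices to show that the map $T$ of Proposition \ref{prop:T} is isometric, since Proposition \ref{prop:id} then applies to $T^{-1}\circ\Phi$. Only the case $3\leq m:=\dim E<\infty$ remains.

Identify both lattices with $\BR^m$ through $T$, with normalized atoms $e_1,\dots,e_m$. Then $\Phi$ preserves supports, and the two norms agree on $G:=\BR e_1+\BR e_2$. By Proposition \ref{prop:id}, $\Phi$ fixes every point of the arc $S_G$. We need the estimate
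\begin{equation}\label{e:arc}
|p(e_1)-p'(e_1)|\leq\big|\|p-e_2\|-\|p'-e_2\|\big|\qquad(p,p'\in S_G),
\end{equation}
and its counterpart with $e_1$ and $e_2$ interchanged. To see it, suppose that $p(e_1)=\theta p'(e_1)<p'(e_1)$, and put $r:=e_2+\theta(p'-e_2)$. Then $\|r\|\leq1$ and $r(e_1)=p(e_1)<1$. If $r(e_2)>p(e_2)$, some convex combination of $r$ and $e_1$ would exceed $p$ strictly in both coordinates, which is impossible. So $r(e_2)\leq p(e_2)\leq1$, and hence $|p-e_2|\leq\theta|p'-e_2|$. Since $\|p'-e_2\|\geq p'(e_1)$, Relation \eqref{e:arc} follows.

Let $u=\alpha e_1+\beta e_2+v$, where $\alpha,\beta>0$ and $v\geq0$ is disjoint from $G$. Consider $\ell(p):=\beta p(e_1)+\alpha p(e_2)$. By \eqref{e:os}, $\ell(\nm{e_1+te_2})>\ell(e_1)$ for small $t>0$, and similarly at $e_2$. So $\ell$ attains its maximum on $S_G$ at an interior point $p$ of the arc, and it is not injective on any neighbourhood of $p$. Therefore, there are $p_n,r_n\in S_G$ tending to $p$ with
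$$p_n-r_n=t_n(\alpha e_1-\beta e_2),\qquad t_n>0.$$
Let $y_n$ be the normalization of $p_n+t_nv$ in $E$. By \eqref{e:os} and Proposition \ref{prop:T}(b), there are $p_n'\in S_G$ with
$$y_n=p_n+t_nv+o(t_n)\quad\text{and}\quad\Phi(y_n)=p_n'+t_nv+o(t_n).$$
Note that $p_n'\to\Phi(p)=p$. Since $p\neq e_i$ for $i=1,2$, Relation \eqref{e:os} gives
$$\|p_n-e_i\|+o(t_n)=\|y_n-e_i\|_E=\|\Phi(y_n)-e_i\|_F=\|p_n'-e_i\|+o(t_n).$$
By \eqref{e:arc}, $p_n'=p_n+o(t_n)$. Dividing $\|y_n-r_n\|_E=\|\Phi(y_n)-r_n\|_F$ by $t_n$ and passing to the limit, we get $\|u\|_E=\|u\|_F$. Such vectors $u$ are dense in the positive cone, so $T$ is isometric.
\end{proof}

\begin{rem}\label{rem:two}
The restriction on the dimension was used only to show that $T$ is isometric. If $E=F=\ell^p_2$ with $1<p\leq\infty$, this is automatic, because $T$ permutes the normalized atoms.
\end{rem}

\begin{cor}\label{cor:convex}
Problem \ref{prob} has a positive answer if $\dim E\neq2$ and each of $E$ and $F$ satisfies
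$$\|x\vee y\|^p\leq\|x\|^p+\|y\|^p\qquad(x,y\geq0)$$
for some $p\in(1,\infty)$. In particular, it suffices that each of them be $p$-convex with constant one for some $p>1$.
\end{cor}
\begin{proof}
The inequality gives $\omega(t)\leq t^{p-1}/p$.
\end{proof}

For $p>1$, the corollary applies to all $p$-convexifications (see \cite[Section 1.d]{LT}). These include the Lorentz spaces $\Lambda^p(w)$ with non-increasing weights, the Morrey spaces built on $L^p$, and the Orlicz spaces $L^\varphi$ with the Luxemburg norm for which $\varphi(t^{1/p})$ is convex. It also applies to closed sublattices of such spaces.

\section{The case of an arbitrary target lattice}\label{s:4}

We now show that, for suitable $E$, the metric of $S_E$ forces $F$ to be order uniformly smooth. For $u\in S_F$ and $h\in F_+$, put
$$\sigma(u,h):=\lim_{t\downarrow0}\frac{\|u+th\|-1}{t}.$$
This is non-negative, increasing and sublinear in $h$. Fix a free ultrafilter $\CU$ on $\mathbb N$, and denote the ultrapower of $F$ by $F_\CU$. Elements of $S_{F_\CU}$ are represented by sequences in $S_F$. So a metric preserving bijection $S_E\to S_F$ induces one from $S_{E_\CU}$ onto $S_{F_\CU}$.

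\begin{lem}\label{lem:ultra}
If $\sigma(u,h)=0$ for all disjoint $u,h\in S_{F_\CU}$, then $F$ is order uniformly smooth.
\end{lem}
\begin{proof}
Otherwise, there are $\epsilon>0$, $t_n\downarrow0$ and $x_n,y_n\in S_F$ with $\|x_n\vee t_ny_n\|\geq1+\epsilon t_n$. Put $h_n:=(y_n-x_n/t_n)^+\leq y_n$. Then $x_n+t_nh_n=x_n\vee t_ny_n$ and $x_n\wedge h_n\leq t_ny_n$. By convexity, $\|x_n+th_n\|\geq1+\epsilon t$ for $t\geq t_n$. So $(x_n)$ and $(h_n)$ represent disjoint vectors $u$ and $h$ with $\sigma(u,h)\geq\epsilon$.
\end{proof}

Recall that $E$ is \emph{uniformly smooth} if
$$\varrho(t):=\sup\big\{\tfrac12(\|x+y\|+\|x-y\|)-1:\|x\|=1,\ \|y\|\leq t\big\}=o(t).$$

\begin{prop}\label{prop:smooth}
Let $E$ be a uniformly smooth Banach lattice with $\dim E\geq3$. If $F$ is a Banach lattice and $S_F$ is isometric to $S_E$, then $F$ is order uniformly smooth.
\end{prop}
\begin{proof}
Passing to ultrapowers does not change $\varrho$. By Lemma \ref{lem:ultra}, it therefore suffices to prove that $\sigma(u,h)=0$ for all disjoint $u,h\in S_F$. Note that $\dim F\geq3$, since $S_E$ is neither a point nor an arc.

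If $f$ norms $d\in E$, $D:=\|d\|>0$ and $\|a\|\leq r$, then $\|d+a\|\leq D+f(a)+2D\varrho(r/D)$. Also $\|d+k\|\geq D+f(k)$ for all $k$. It follows that
\begin{equation}\label{e:four}
\|y'-z\|+\|y-z'\|-\|y-z\|-\|y'-z'\|\leq4D\varrho(r/D)
\end{equation}
whenever $D=\|y-z\|>0$ and $\|y'-y\|,\|z'-z\|\leq r$. This is a metric statement, so it also holds for points of $S_F$.

Call $k\in F$ \emph{tangent} at $b\in S_F$ if $b+sk\geq0$ for small $s>0$ and $\|b+sk\|=1+o(s)$. We draw two consequences from \eqref{e:four}.

\emph{(A) If $y\neq z$ lie in $S_F$ and $h\geq0$ is disjoint from both, then $h$ is tangent at $\nm{|y-z|}$.}

Put $\lambda:=\sigma(y,h)$ and $\mu:=\sigma(z,h)$. We may assume that $\lambda\leq\mu$. Let $\psi$ be the one-sided directional derivative of the norm at $y-z$. It is sublinear, and $\psi(k+c(y-z))=\psi(k)+c\|y-z\|$ for $c\in\BR$. Apply \eqref{e:four} to
$$y':=\nm{y+sh}=y+s(h-\lambda y)+o(s),\qquad z':=\nm{z+sh}=z+s(h-\mu z)+o(s).$$
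Dividing by $s$ gives $\psi(h-\lambda y)+\psi(\mu z-h)\leq\psi(\mu z-\lambda y)$. Here we may replace $z$ by $y$ and, by disjointness, change the sign of $h$ in the second term. Thus
$$\psi(h-\lambda y)+\psi(h+\mu y)\leq\psi((\mu-\lambda)y).$$
If $\mu=0$, this says that $\psi(h)\leq0$. If $\mu>0$, the right side is at most $(1-\lambda/\mu)\psi(h+\mu y)$, again by disjointness. Hence
$$(1+\lambda/\mu)\psi(h)\leq\psi(h-\lambda y)+(\lambda/\mu)\psi(h+\mu y)\leq0.$$
Since $|y-z+sh|=|y-z|+sh$, this proves (A).

\emph{(B) If $u\in S_F$ and $k$ are disjoint and both tangent at $b$, then $\|u+|k|\|\leq1+2\varrho(\|k\|)$. Consequently, $\sigma(u,|k|)=0$.}

By monotonicity and convexity of the norm, $u+k$ is also tangent at $b$. Apply \eqref{e:four} to $z=b$, $y=\nm{b+su}$, $z'=\nm{b+sk}$ and $y'=\nm{b+su+sk}$. Dividing by $s$ gives $\|u+k\|+\|u-k\|-2\leq4\varrho(\|k\|)$. As $|u\pm k|=u+|k|$, the first assertion follows. For the second, replace $k$ by $tk$.

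Suppose that $\dim F=\infty$. Let $u,h\in S_F$ be disjoint, $0<t<1$ and $0<\epsilon<1-t$. Lemma \ref{lem:lat}(b) gives pairwise disjoint $v\in[0,u+th]$ and $b,b'\in S_F$ with $\|v\|>\|u+th\|-\epsilon$. Write $v=u_0+k$ with $u_0\in[0,u]$ and $k\in[0,th]$. Then $u_0\neq0$. By (A), both $\nm{u_0}$ and $k$ are tangent at $\nm{b+b'}$. By (B), $\|v\|\leq\|\nm{u_0}+k\|\leq1+2\varrho(t)$. Hence $\|u+th\|\leq1+2\varrho(t)$, and $\sigma(u,h)=0$.

Suppose now that $F$ is finite dimensional, with normalized atoms $e_1,\dots,e_m$. We first show that $\sigma(e_1,e_3)=0$. By (A), $e_1$ is tangent at $b:=\nm{e_2+e_3}$. The vector $k:=e_2-\sigma(b,e_2)b$ is also tangent at $b$. If $\sigma(b,e_2)>0$, then $|k|$ dominates a positive multiple of $e_3$, and (B) gives the assertion. If $\sigma(b,e_2)=0$, then $e_2$ is tangent at $b$, and (B) gives $\sigma(e_2,e_1)=0$. In this case, $e_1$ and $e_3-\sigma(e_2,e_3)e_2$ are both tangent at $e_2$, and (B) again gives the assertion. By relabelling, $\sigma(e_i,e_j)=0$ for all $i\neq j$. This settles the case where $u$ is an atom.

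Otherwise, we may write $u=\alpha e_1+u'$, with $u'\perp e_1$, $u'\geq\beta e_2$ and $\alpha,\beta>0$. For small $s>0$, the difference $\|w+s\alpha e_1\|-\|w+su'\|$ is positive at $w=e_1$ and negative at $w=e_2$. So it vanishes at some $w$ on the segment joining them. The vectors $y:=\nm{w+s\alpha e_1}$ and $z:=\nm{w+su'}$ are disjoint from $h$, and $\nm{|y-z|}=u$. By (A), $\sigma(u,h)=0$.
\end{proof}

Recall that $E$ is an \emph{AM-space} if $\|x\vee y\|=\max\{\|x\|,\|y\|\}$ for $x,y\geq0$, and an \emph{AL-space} if its norm is additive on $E_+$.

\begin{thm}\label{thm:one}
Let $E$ be a Banach lattice which is

\noindent(a) uniformly smooth with $\dim E\neq2$, or

\noindent(b) an AM-space, or

\noindent(c) an AL-space.

\noindent Then, for every Banach lattice $F$, each metric preserving bijection $\Phi:S_E\to S_F$ has a unique extension to an isometric lattice isomorphism from $E$ onto $F$.
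\end{thm}
\begin{proof}
(a) The case $\dim E=1$ is trivial. Otherwise, Proposition \ref{prop:smooth} applies both to $F$ and to $E$ itself, and Theorem \ref{thm:main} gives the extension.

\noindent(b) Clearly, $E$ is order uniformly smooth. Since $|x-y|\leq x\vee y$ for $x,y\geq 0$, the diameter of $S_E$ is at most $1$, and the same is then true of $S_{F_\CU}$. Disjoint $u,h\in S_{F_\CU}$ therefore satisfy $\|u+h\|=\|u-h\|\leq1$, so that $\sigma(u,h)=0$. Now apply Lemma \ref{lem:ultra} and Theorem \ref{thm:main}. If $\dim E=2$, then both lattices are $\ell^\infty_2$, and we use Remark \ref{rem:two} instead.

\noindent(c) By Kakutani's representation theorem, $E=L^1(\mu)$ for some measure $\mu$. Let $x,y\in S_E$ be disjoint. Then $2=\|\Phi(x)-\Phi(y)\|\leq\|\Phi(x)+\Phi(y)\|$, so the segment from $\Phi(x)$ to $\Phi(y)$ lies in $S_F$. For $s\in[0,1]$, put $z:=\Phi^{-1}\big((1-s)\Phi(x)+s\Phi(y)\big)$. The convexity of the norm of $F$, together with the formula $\|w-z\|=2-2\int w\wedge z\,d\mu$ on $S_E$, gives
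$$\int w\wedge z\,d\mu\geq(1-s)\int w\wedge x\,d\mu+s\int w\wedge y\,d\mu\qquad(w\in S_E).$$
We test this against concentrated functions $w$ (compare \cite[Lemma 3.2]{Lin}). Let $d\nu:=(x+y+z)\,d\mu$, and let $A$ be either an atom of $\nu$ or a set with $0<\nu(A)\leq1$. In both cases, $w:=(x+y+z)\mathbf 1_A/\nu(A)$ dominates $x$, $y$ and $z$ on $A$. Hence
$$\int_Az\,d\mu\geq\int_A\big((1-s)x+sy\big)\,d\mu.$$
Every set of positive $\nu$-measure contains such a set $A$. So $z\geq(1-s)x+sy$, and equality holds since both sides have integral $1$.

Thus the positively homogeneous extension of $\Phi$ is additive on disjoint pairs, and hence on positive integrable simple functions. Being continuous, it is additive on $E_+$. It is also a norm preserving bijection onto $F_+$, so it extends to an isometric lattice isomorphism.
\end{proof}

\begin{cor}
Let $E$ be $C_0(X)$ for a locally compact Hausdorff space $X$, or $L^p(\mu)$ for any measure $\mu$ and $p\in[1,\infty]$. If $1<p<\infty$, assume that $\dim E\neq2$. Then Problem \ref{prob} has a positive answer for every Banach lattice $F$.
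\end{cor}

The metric space $S_E$ does not always determine $E$, even as a Banach space.

\begin{eg}\label{eg}
For $\beta\in\{0,1/2\}$, let $E_\beta$ be $\BR^2$ with the lattice norm
$$\|(s,t)\|_\beta:=\max\big\{\tfrac23|s|+|t|,\ |s|+\beta|t|\big\}.$$
Its positive unit sphere consists of two segments leading from $(0,1)$ to $(1,0)$. They meet at $(1,\frac13)$ if $\beta=0$, and at $(\frac34,\frac12)$ if $\beta=1/2$. A difference $(s,t)$ of two points of this arc satisfies $st\leq0$ and $|t|\geq\frac23|s|$. Therefore
$$\|(s,t)\|_\beta=\tfrac23|s|+|t|=\big|\tfrac23s-t\big|.$$
So $(s,t)\mapsto\frac23s-t$ maps each of the two positive spheres isometrically onto $[-1,\frac23]$. However, the unit ball of $E_0$ is a hexagon and that of $E_{1/2}$ is an octagon, so the two spaces are not linearly isometric.
\end{eg}

These two lattices are not order uniformly smooth. We do not know whether Theorems \ref{thm:main} and \ref{thm:one}(a) hold in dimension two, nor whether Problem \ref{prob} has a counterexample of higher dimension.

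\end{document}
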